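\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\field}{\mathbf{k}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\barcode}{\mathcal{B}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title[Block decomposition via maximal rectangles]{Block decomposition of exact pfd persistence bimodules via maximal rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
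A theorem of Cochoy and Oudot states that every exact pointwise finite-dimensional (pfd) persistence module over $\sR^2$ is a direct sum of block modules. We give a short, self-contained proof. Its one substantial step says that a rectangle which is maximal among those on which no internal morphism vanishes is the support of a direct summand. The argument treats the four block types at once, and it needs no functorial filtrations, no Krull--Schmidt theorem and no 1-d decomposition theorem. It also shows that weakly exact pfd modules over a product of any two totally ordered sets decompose into rectangle modules, as conjectured by Botnan, Lebovici and Oudot.
\end{abstract}

\maketitle

\section{Introduction}

A persistence module has a barcode when it is a direct sum of modules that are determined by their supports. Much of the algebra behind persistence theory therefore consists in finding hypotheses that force such a splitting.

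With one parameter, it is enough that the module be pointwise finite-dimensional (pfd)~\cite{cb,bcb}. With two parameters this is far from enough, but Cochoy and Oudot~\cite{co} found a local condition, \emph{exactness}, under which a pfd module over $\sR^2$ splits into summands supported on quadrants and bands, together called \emph{blocks}. Their theorem had been conjectured by Botnan and Lesnick, and it underlies the stability theory of interlevel-sets persistence~\cite{bl}.

In this paper we prove that theorem (Theorem~\ref{thm:blocks}) by pointing directly to a summand. Call a rectangle \emph{live} if all the internal morphisms between its points are non-zero. We show that every maximal live rectangle supports a summand. Maximality and a single diagram chase give the projection onto this summand, and the same lemma applied to the dual module gives the inclusion. One then removes summands until nothing is left. Apart from linear algebra, the only tool is Zorn's lemma.

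The chase uses only a consequence of exactness known as \emph{weak exactness}, and nothing about the real line. So the same argument decomposes weakly exact pfd modules into rectangle modules, over any product of two totally ordered sets (Theorem~\ref{thm:rectangles}).

\subsubsection*{Related work.}

The original proof~\cite{co} adapts the functorial filtrations of Crawley-Boevey~\cite{cb}. It builds one submodule per block, then shows by a case analysis on block types that these submodules are independent and generate.

The simplest earlier proof we know is that of Botnan and Crawley-Boevey~\cite[Section~5]{bcb}, which is valid over any product of two totally ordered sets. It rests on their Krull--Schmidt theorem for pfd modules, on the 1-d theorem, and on a classification of modules over two half-lines glued at a point, which in turn uses quivers of type~$A_n$. It then constructs death quadrants by successive lifts, obtains birth quadrants by duality, and analyzes separately the modules whose squares are all short exact. None of these steps is needed here. Lebovici, Lerch and Oudot~\cite{llo} extend that proof to more parameters. Hem~\cite{hem} gives another approach, through a functor calculus for posets.

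Botnan, Lebovici and Oudot proved the rectangle theorem, first on finite grids by induction on the size of the grid~\cite{blo1}, then by functorial filtrations when every interval of either axis has a countable coinitial subset~\cite{blo2}. They conjectured that this hypothesis can be dropped~\cite[Section~2]{blo2}. The statement is quoted without the hypothesis in the introduction of~\cite{llo}, but we know of no earlier proof in that generality.

Several of our devices are borrowed. Mapping to an indicator module through a linear form on a direct limit, and choosing an index where a dimension is least, come from~\cite[Lemmas~2.1 and~2.2]{bcb}. Pointwise duality is used in both~\cite{co} and~\cite{bcb}. Our last application of Zorn's lemma is a light version of the one in~\cite[Section~3]{bcb}, which follows Ringel. The closest precedent for our main step is the first claim in the proof of the finite case~\cite[Section~4]{blo1}: if the map across the whole grid is non-zero, then the constant module splits off. What we add is that \emph{any maximal} live rectangle splits off, which removes the induction, the case analysis and the countability hypothesis.

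\section{Main result}

Fix a field $\field$ and two totally ordered sets $X,Y$. The setting of~\cite{co} is $X=Y=\sR$. We write $t=(t_x,t_y)$ for the points of $X\times Y$, order them coordinatewise, and denote coordinatewise minimum and maximum by $\wedge$ and~$\vee$. A \emph{bimodule} is a functor $M$ from $X\times Y$ to $\field$-vector spaces, with spaces $M_t$ and internal morphisms $\rho_s^t\colon M_s\to M_t$ for $s\le t$. It is \emph{pfd} if all the $M_t$ have finite dimension. We say that a vector of $M_t$ \emph{comes from}~$s$ if it lies in $\Ima\rho_s^t$.

Any $s\le t$ span a square whose other two corners are $(t_x,s_y)$ and $(s_x,t_y)$. It gives a sequence
\begin{equation}\label{eq:exact}
M_s\xrightarrow{\ \phi\ } M_{(t_x,s_y)}\oplus M_{(s_x,t_y)}\xrightarrow{\ \psi\ } M_t,
\end{equation}
where the components of $\phi$ are the two internal morphisms out of $M_s$, and $\psi$ is the difference of the two internal morphisms into $M_t$. The bimodule is \emph{exact} if $\Ima\phi=\Ker\psi$ for all $s\le t$. It is \emph{weakly exact} if, for all $s\le t$,
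\begin{align}
\Ima\rho_s^t&=\Ima\rho_{(t_x,s_y)}^t\cap\Ima\rho_{(s_x,t_y)}^t,\label{eq:im}\\
\Ker\rho_s^t&=\Ker\rho_s^{(t_x,s_y)}+\Ker\rho_s^{(s_x,t_y)}.\label{eq:ker}
\end{align}
Both conditions can be checked summand by summand, so each holds for a direct sum if and only if it holds for every term.

\subsection*{Rectangle and block modules}

An \emph{interval} is a non-empty convex subset of $X$ or of $Y$. We write $x<I$ if $x$ is less than every element of the interval~$I$, and similarly $x>I$. A \emph{rectangle} is a product $R=I\times J$ of intervals. It is closed under $\wedge$ and~$\vee$. We say that $R$ has a \emph{left side} if there is some $x<I$, a \emph{right side} if there is some $x>I$, a \emph{bottom side} if there is some $y<J$, and a \emph{top side} if there is some $y>J$. A \emph{block} is a rectangle of at least one of the following types:
\begin{itemize}
\item a \emph{birth quadrant}, with no right side and no top side;
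\item a \emph{death quadrant}, with no left side and no bottom side;
\item a \emph{horizontal band}, with no left side and no right side;
\item a \emph{vertical band}, with no bottom side and no top side.
\end{itemize}
The \emph{rectangle module} $\field_R$ is $\field$ on $R$ and $0$ elsewhere, with identity maps inside~$R$. It is a \emph{block module} if $R$ is a block. An endomorphism of $\field_R$ acts by the same scalar at $s$, $s\vee t$ and $t$ for all $s,t\in R$. Thus $\End(\field_R)=\field$, and $\field_R$ is indecomposable.

\begin{thm}[Cochoy--Oudot~\cite{co}; \cite{bcb} for general $X,Y$]\label{thm:blocks}
For every exact pfd bimodule $M$ there is a multiset $\barcode(M)$ of blocks such that
\[
M\simeq\bigoplus_{B\in\barcode(M)}\field_B .
\]
This decomposition is unique up to isomorphism and the order of the summands.
\end{thm}

We obtain it as a special case of the following.

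\begin{thm}\label{thm:rectangles}
Every weakly exact pfd bimodule is a direct sum of rectangle modules, uniquely up to isomorphism and the order of the summands.
\end{thm}

\subsection*{Proof outline}
\begin{itemize}
\item In Section~\ref{sec:live} we choose a maximal live rectangle $R$, and a vector that is present throughout~$R$.
\item In Section~\ref{sec:split} we construct a morphism $M\to\field_R$ that does not kill this vector (Lemma~\ref{lem:projection}). By duality, $\field_R$ is a summand of~$M$.
\item In Section~\ref{sec:completion} we exhaust $M$ by such summands, prove uniqueness, and check that the rectangles are blocks when $M$ is exact.
\end{itemize}

\section{Live rectangles}\label{sec:live}

\begin{defn}
A rectangle $R$ is \emph{live} for $M$ if $\rho_s^u\ne0$ for all $s\le u$ in~$R$. Given $t\in R$, a vector $e\in M_t$ \emph{traverses} $R$ if
\[
e\in\Ima\rho_s^t\quad\text{and}\quad\rho_t^u(e)\neq0\qquad\text{for all } s,u\in R \text{ with } s\le t\le u.
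\]
\end{defn}

\begin{exmp}
Let $M=\field_{R_1}\oplus\dots\oplus\field_{R_n}$. Any rectangle contained in some $R_i$ is live. If a rectangle $R$ is contained in none of them, pick $p_i\in R\setminus R_i$. No $R_i$ contains both $\bigwedge_j p_j$ and $\bigvee_j p_j$, so the map between these points vanishes and $R$ is not live. The maximal live rectangles are therefore supports of summands, which is what we want to prove in general.
\end{exmp}

\begin{lem}\label{lem:live}
Let $M\neq 0$ be pfd. Then $M$ has a live rectangle that is maximal for inclusion, and every live rectangle is traversed by some vector.
\end{lem}

\begin{proof}
If $M_t\ne0$ then $\{t\}$ is live. The union of a non-empty chain of live rectangles is a rectangle, and it is live because any two of its points lie in one member of the chain. Zorn's lemma gives the first assertion.

Now let $R$ be live. Choose $r\le t$ in $R$ so that the rank of $\rho_r^t$ is least. Then $E=\Ima\rho_r^t$ is non-zero. Let $s\le t\le u$ in~$R$. The space $\Ima\rho_{r\wedge s}^t$ lies in $E$ and has dimension at least $\dim E$, so $E=\Ima\rho_{r\wedge s}^t\subseteq\Ima\rho_s^t$. The space $\rho_t^u(E)=\Ima\rho_r^u$ also has dimension at least $\dim E$, so $\rho_t^u$ is injective on~$E$. Hence every non-zero vector of $E$ traverses~$R$.
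\end{proof}

\section{Projections and summands}\label{sec:split}

\begin{lem}[Projection]\label{lem:projection}
Assume $M$ satisfies~\eqref{eq:im}. Let $R=I\times J$ be a maximal live rectangle, and let $e\in M_t$ traverse~$R$. Then there is a morphism $g\colon M\to\field_R$ with $g_t(e)=1$.
\end{lem}

\begin{proof}
For $u\in R$, let $L_u\subseteq M_u$ be the sum of the spaces $\Ima\rho_s^u$ over all $s\le u$ with $s\notin R$. We claim that
\begin{equation}\label{eq:claim}
\rho_t^u(e)\notin L_u\qquad\text{for all } u\in R \text{ with } u\ge t.
\end{equation}

Suppose that $\rho_t^u(e)\in L_u$. A point $s\le u$ outside $R$ has $s_x<I$ or $s_y<J$, and $\rho_s^u$ factors through both $M_{(s_x,u_y)}$ and $M_{(u_x,s_y)}$. Since images along a line are nested, we can write
\[
\rho_t^u(e)=a+b,
\]
where $a$ is zero or comes from $(x,u_y)$ for some $x<I$, and $b$ is zero or comes from $(u_x,y)$ for some $y<J$.

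Let us find $q\in R$ with $q\geq u$ and $\rho_u^q(a)=0$. We may assume $a\ne0$. Let $I'$ be the smallest interval containing $I$ and~$x$. By maximality $I'\times J$ is not live, so $\rho_p^q=0$ for some $p\le q$ in $I'\times J$. This remains true when $p$ is replaced by $p\wedge(x,t_y)$ and $q$ by $q\vee u$. So we may assume that $u\le q\in R$, and that $p=(x,z)$ with $z\in J$ and $z\le t_y$:
\[
\xymatrix{
M_{(x,u_y)}\ar[r] & M_u\ar[r] & M_q\\
M_p\ar[u]\ar[r] & M_{(u_x,z)}\ar[u]
}
\]
As $e$ comes from $(t_x,z)\in R$, the vector $\rho_t^u(e)$ comes from $(u_x,z)$. So does $b$, since either $b=0$ or $y<z$. Hence $a=\rho_t^u(e)-b$ comes from $(u_x,z)$ as well as from $(x,u_y)$. By~\eqref{eq:im} it comes from $p$, and therefore $\rho_u^q(a)\in\Ima\rho_p^q=0$.

Exchanging the two axes gives $q'\in R$ with $q'\geq u$ and $\rho_u^{q'}(b)=0$. Then $e$ vanishes at $q\vee q'\in R$, although it traverses~$R$. This proves~\eqref{eq:claim}.

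Since $\rho_u^w(L_u)\subseteq L_w$ for $u\le w$ in $R$, we can form the direct limit
\[
Q=\varinjlim_{u\in R}M_u/L_u .
\]
The poset $R$ is directed, so by~\eqref{eq:claim} the class of $e$ in $Q$ is non-zero. Choose a linear form $Q\to\field$ that sends this class to~$1$. Let $g_u$ be the composite $M_u\to Q\to\field$ for $u\in R$, and let $g_u=0$ for $u\notin R$. These maps commute with the internal morphisms from $s$ to $u$. Indeed, this is trivial if $u\notin R$, it holds by construction if $s,u\in R$, and if $s\notin R$ and $u\in R$ then $g_u\circ\rho_s^u=0$ because $\Ima\rho_s^u\subseteq L_u$.
\end{proof}

\begin{prop}\label{prop:summand}
Assume $M$ is pfd and weakly exact. If $R$ is a maximal live rectangle, then $M$ has a direct summand isomorphic to~$\field_R$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:live} and~\ref{lem:projection} give a vector $e\in M_t$ that traverses $R$, and a morphism $g\colon M\to\field_R$ with $g_t(e)=1$.

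Consider the pointwise dual $M^*$, a bimodule over $X^\op\times Y^\op$ whose internal morphisms are the transposes $(\rho_s^u)^*$. It has the same live rectangles as~$M$. The image of a transpose is the annihilator of the kernel, so taking annihilators in~\eqref{eq:ker} shows that $M^*$ satisfies~\eqref{eq:im}. Moreover, the vector $g_t\in M_t^*$ traverses $R$ in~$M^*$. Indeed, for $s\le t\le u$ in $R$ we have $g_t=(\rho_t^u)^*(g_u)$, while $(\rho_s^t)^*(g_t)=g_t\circ\rho_s^t$ is non-zero because $e$ comes from~$s$.

Lemma~\ref{lem:projection}, applied to $M^*$, now gives $h\colon M^*\to\field_R$ with $h_t(g_t)=1$. Since $M$ is pfd, the transpose of $h$ is a morphism $f\colon\field_R\to M^{**}=M$, and $g_t(f_t(1))=h_t(g_t)=1$. As $\End(\field_R)=\field$, the composite $g\circ f$ is the identity. Hence $M=\Ima f\oplus\Ker g$ with $\Ima f\simeq\field_R$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

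\begin{proof}[Proof of Theorem~\ref{thm:rectangles}]
\emph{Existence.} Consider the pairs $(\cF,N)$, where $N$ is a submodule of $M$ and $\cF$ is a set of submodules isomorphic to rectangle modules, such that
\begin{equation}\label{eq:partial}
M=N\oplus\bigoplus_{F\in\cF}F .
\end{equation}
One such pair is $(\emptyset,M)$. Put $(\cF,N)\le(\cF',N')$ if $\cF\subseteq\cF'$ and $N\supseteq N'$.

Given a non-empty chain of pairs $(\cF_i,N_i)$, let $\cF=\bigcup_i\cF_i$ and $N=\bigcap_i N_i$. Fix a point $t$, and choose $i$ so that $\dim(N_i)_t$ is least. For every later pair $(\cF_j,N_j)$ we have $(N_j)_t=(N_i)_t$, so by counting dimensions the members of $\cF_j\setminus\cF_i$ vanish at~$t$. Thus~\eqref{eq:partial} holds at $t$ for $(\cF,N)$, because it does for $(\cF_i,N_i)$. So $(\cF,N)$ is an upper bound for the chain.

By Zorn's lemma there is a maximal pair $(\cF,N)$. The summand $N$ is pfd and weakly exact. If it were non-zero, Lemma~\ref{lem:live} and Proposition~\ref{prop:summand} would split a rectangle module off it, and the pair would not be maximal. Hence $N=0$.

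\emph{Uniqueness.} This follows from Azumaya's theorem, as in~\cite{co}, but it can also be seen directly. By existence, every indecomposable summand of $M$ is a rectangle module. So let $M=\bigoplus_i\field_{R_i}$, fix a rectangle $R$, and consider the bilinear form
\[
\Hom(M,\field_R)\times\Hom(\field_R,M)\to\End(\field_R)=\field,\qquad (g,f)\mapsto g\circ f .
\]
In components it reads $\sum_i g_i\circ f_i$, a finite sum since it can be evaluated at one point of~$R$. A non-zero term makes $\field_R$ a summand of $\field_{R_i}$, which forces $R_i=R$. For the indices with $R_i=R$, the components $f_i$ and $g_i$ are arbitrary scalars. The number of these indices is therefore the rank of the form, which depends only on $M$ and~$R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
An exact bimodule is weakly exact, as observed in~\cite{co}. Indeed, one inclusion in each of~\eqref{eq:im} and~\eqref{eq:ker} always holds. If a vector of $M_t$ has preimages $\beta$ at $(t_x,s_y)$ and $\gamma$ at $(s_x,t_y)$, then $(\beta,\gamma)\in\Ker\psi=\Ima\phi$, so the vector comes from~$s$. This gives~\eqref{eq:im}. If $\rho_s^t(\alpha)=0$, then $(\rho_s^{(t_x,s_y)}(\alpha),0)$ lies in $\Ker\psi$ and so equals $\phi(\alpha')$ for some $\alpha'$. Writing $\alpha=(\alpha-\alpha')+\alpha'$ gives~\eqref{eq:ker}.

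By Theorem~\ref{thm:rectangles}, $M$ is uniquely a direct sum of rectangle modules $\field_R$, and each of them is exact. Write $R=I\times J$ and pick $r\in R$. If there were $x<I$ and $y>J$, then $r$ would be the only corner in $R$ of the square spanned by $(x,r_y)\le(r_x,y)$. The sequence~\eqref{eq:exact} for $\field_R$ would then be $0\to\field\to0$, which is not exact. So $R$ lacks a left side or a top side. Symmetrically, it lacks a right side or a bottom side. The four resulting combinations are the four types of blocks.
\end{proof}

\section{Applications}

We record three consequences of having allowed arbitrary $X$ and~$Y$.

\subsection{Modules with one parameter}

When $Y$ is a point, \eqref{eq:im} and~\eqref{eq:ker} hold trivially. Theorem~\ref{thm:rectangles} then says that a pfd module over a totally ordered set is a direct sum of interval modules~\cite{cb,bcb}. The 1-d theorem is thus a special case of the argument, rather than an input to it.

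\subsection{Bimodules over rectangles and grids}

Taking for $X$ and $Y$ two intervals of $\sR$, or $X=Y=\sZ$, Theorem~\ref{thm:blocks} gives the block decompositions over rectangles and over $\sZ^2$ that are obtained by Kan extension in~\cite[Section~9]{co}. The open half-plane used in interlevel-sets persistence is not a product, and it still requires the further reduction given in~\cite{co,bcb}.

\subsection{Local characterization of rectangle decomposability}

The following is the statement conjectured in~\cite{blo2}.

\begin{cor}
Let $X,Y$ be any totally ordered sets. A pfd bimodule over $X\times Y$ is a direct sum of rectangle modules if and only if its restriction to every square $\{x,x'\}\times\{y,y'\}$ is.
\end{cor}

\begin{proof}
Rectangle modules are weakly exact, because a rectangle contains $s$ and $t$ if and only if it contains $(t_x,s_y)$ and $(s_x,t_y)$. With Theorem~\ref{thm:rectangles}, this shows that a pfd bimodule, over $X\times Y$ or over a square, is a direct sum of rectangle modules exactly when it is weakly exact. Weak exactness is by definition a condition on squares.
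\end{proof}

\end{document}
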